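\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{pro}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{thmD}{Theorem D}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\heat}{\Big(\frac{d}{dt}-\Delta\Big)}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Vol}{\operatorname{Vol}}

\begin{document}
\title{A Sharp Curvature Condition for Graphic Mean Curvature Flow in
Arbitrary Codimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\Sigma_1$ and $\Sigma_2$ be closed Riemannian manifolds. We find the
necessary and sufficient curvature condition under which the mean curvature
flow in $\Sigma_1\times\Sigma_2$ preserves graphs of area decreasing maps.
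Under this condition alone, the flow of such a graph exists for all time and
subconverges smoothly to the graph of a minimal map. It converges if the
metrics are analytic. The domain may be negatively curved. The proof rests on
a time-independent gradient estimate which needs no curvature assumption.
\end{abstract}

\section{Introduction}
A map $f:(\Sigma_1^n,g_1)\to(\Sigma_2^m,g_2)$ can be deformed by moving its
graph by mean curvature. The stationary points are the minimal maps, and one
hopes for a counterpart of the theorem of Eells and Sampson \cite{es} on the
harmonic heat flow. Wang \cite{w1} proved long time existence when the
manifolds have constant curvatures $k_1\geq|k_2|$ and
$\det(g_1+f^*g_2)<2$, and convergence to a constant map when also
$k_1+k_2>0$. Tsui and Wang \cite{tw} replaced the determinant bound by the
area decreasing condition, and the curvature assumptions were then relaxed in
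\cite{ll,ss1,ass,ttw,ltw}. This article determines the exact curvature
condition and shows that convergence requires no further one.

Throughout, the manifolds are closed and connected, $n,m\geq2$, and
$\ell=\min\{n,m\}$. Let $\lambda_1\geq\lambda_2\geq\cdots$ be the singular
values of $df$. The map is \emph{area decreasing} if $\lambda_1\lambda_2<1$
everywhere, and \emph{area non-increasing} if $\lambda_1\lambda_2\leq1$.
Write $K_1,K_2$ for the sectional curvatures. Given $2\leq r\leq\ell$, an
orthonormal basis $a_1,\dots,a_n$ at any point of $\Sigma_1$, and orthonormal
vectors $b_1,\dots,b_r$ at any point of $\Sigma_2$, put
\[
B^r_i=\Ric_1(a_i,a_i)+\sum_{k>r}K_1(a_i,a_k)-\sum_{k\leq r,\,k\neq i}K_2(b_i,b_k),
\qquad i\leq r.
\]
The curvature condition is
\begin{equation}\label{cond}
B^r_1+B^r_2\geq0\quad\text{for all $2\leq r\leq\ell$ and all such frames.}
\end{equation}

\begin{thmA}
Suppose (\ref{cond}) holds and $f$ is smooth and area non-increasing. Then the
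mean curvature flow of the graph of $f$ exists for all time and consists of
graphs of area non-increasing maps $f_t$. If $f$ is area decreasing, so is
each $f_t$. Conversely, if (\ref{cond}) fails, there is a smooth area
decreasing map whose flow ceases to be area non-increasing.
\end{thmA}

\begin{thmB}
Suppose (\ref{cond}) holds and $f$ is smooth and area non-increasing.
\begin{itemize}
\item[(i)] The family $\{f_t\}$ is bounded in every $C^k$, and every sequence
$t_j\to\infty$ has a subsequence along which $f_t$ converges smoothly to a
minimal map. If the metrics are real analytic, $f_t$ converges smoothly as
$t\to\infty$.
\item[(ii)] Suppose in addition that $f$ is area decreasing, that
$\Ric_1\geq0$ and is positive definite at some point, and that $B^r_1\geq0$
for $3\leq r\leq\ell$ and all frames. Then $f_t$ converges smoothly to a
constant map, whether or not the metrics are analytic.
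\end{itemize}
\end{thmB}

For constant curvatures, $B^r_i=(2n-r-1)k_1-(r-1)k_2$, so (\ref{cond}) reads
\[
k_2\leq\frac{2n-\ell-1}{\ell-1}\,k_1\quad\text{if }k_1\geq0,\qquad\qquad
k_2\leq(2n-3)\,k_1\quad\text{if }k_1\leq0.
\]
The flow converges in this whole range, which includes maps between hyperbolic
manifolds. More generally, let $K_2<0$ and let $\Sigma_1$ and $f$ be
arbitrary. Then Theorems A and B(i) apply once $g_2$ is multiplied by a small
constant.

In arbitrary codimension the most general earlier results are those of Tsai,
Tsui and Wang \cite{ttw} and of Lee, Tam and Wan \cite{ltw}. For fixed metrics
their hypotheses, like those of \cite{ll,ss1}, imply both $\Ric_1\geq0$ and
$B^r_1\geq0$ for all $r$. For $m=2$, (\ref{cond}) is the bi-Ricci condition of
Assimos, Savas-Halilaj and Smoczyk \cite{ass}. They proved long time existence
under it, and subconvergence under the further assumption
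$\Ric_1\geq\max\{0,\sup K_2\}$. For closed targets, Theorem B(i) removes that
assumption. For $n=m=2$, Savas-Halilaj and Smoczyk \cite{ss2} obtained
convergence to a minimal surface in negative curvature as well.

When $\Ric_1$ has negative directions, the maximum principle only gives a
gradient bound that grows exponentially in time. The main new ingredient is
the following estimate.

\begin{thmC}
Let the metrics be arbitrary, and let $f_t$, $0\leq t<T$, be a maximal graphic
mean curvature flow with $\sup\lambda_1\lambda_2<\sqrt2$ over
$\Sigma_1\times[0,T)$. Then $T=\infty$ and the conclusions of Theorem B(i)
hold. For $t\geq3$, $|df_t|$ is bounded by a constant depending only on the
two Riemannian manifolds and the volume of the initial graph.
\end{thmC}

The proof follows the integral method of Bombieri, De Giorgi and Miranda
\cite{bdm}. Interior gradient estimates for area decreasing maps are due to
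Wang \cite{w2} for minimal graphs and to Wan \cite{wan} for the flow. They
concern Euclidean targets and use the height function, which has no analogue
here. Instead we use a monotonicity formula for the projection to $\Sigma_1$,
with a heat kernel of dimension $n-1$. It leads to a Poincar\'e inequality on
the evolving graphs. The number $\sqrt2$ comes from an inequality of Ding,
Jost and Xin \cite{djx}.

We also improve the determinant bound itself, which Lee and Lee \cite{ll} had
raised to $4$. For $n\geq3$ the next theorem covers maps that are not area
decreasing. Its algebraic input is a form of an inequality of Jost, Xin and
Yang \cite{jxy}.

\begin{thmD}
Suppose the curvatures are constant, with $k_1\geq\max\{0,k_2\}$. If
$\det(g_1+f^*g_2)<\min\{2^n,9\}$, then the flow remains a graph for all time
and converges smoothly to a totally geodesic graph. The limit is a constant
map if $k_1>0$.
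\end{thmD}

The identity map of $S^n$ shows that the last assertion is sharp for $n=2,3$.

Smallness of $df$ cannot replace the curvature condition in Theorem B. A map
of degree one from a large flat torus $T^2$ to $S^2$ can have arbitrarily
small differential. It is not homotopic to a minimal map, since that would be
harmonic for the induced metric on $T^2$, contrary to Eells and Wood
\cite{ew}. On the other hand, we do not claim that a singularity forms
whenever (\ref{cond}) fails. We also do not know whether the assumption
$B_1^r\geq0$ in Theorem B(ii) is needed, or whether $\sqrt2$ and $9$ are
optimal.

Theorem C is proved in \S4, and Theorems A, B and D in \S5.

\section{Preliminaries}
Let $M=\Sigma_1\times\Sigma_2$ and let $\Gamma_t$ be the graph of $f_t$, with
induced metric $\Lambda=g_1+f_t^*g_2$. Its second fundamental form $A$ is the
normal part of $(0,\nabla df_t)$. Thus $|A|$ and $|\nabla df_t|$ are
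comparable when $|df_t|$ is bounded, and the flow is the parabolic system
\begin{equation}\label{system}
\frac{\partial f}{\partial t}=\Lambda^{ij}(\nabla df)_{ij}.
\end{equation}
Let $[0,T)$ be the maximal interval on which (\ref{system}) has a smooth
solution. We write $\frac d{dt}$ for the derivative along the normal motion.
For functions and tensors on $\Gamma_t$, the operators $\nabla$ and $\Delta$
refer to $\Lambda$. If $dx$ is the volume measure of $\Sigma_1$, that of
$\Gamma_t$ is
\[
d\mu_t=v\,dx,\qquad v=\prod_i\sqrt{1+\lambda_i^2}.
\]
So $v^2$ is the determinant in Theorem D. We put $\phi=\log v\geq0$. Since
$\frac d{dt}d\mu_t=-|H|^2d\mu_t$, the volume of $\Gamma_t$ is at most
$V=\Vol(\Gamma_0)$.

At a given point choose orthonormal bases $\{a_i\}$ and $\{b_\alpha\}$ with
$df(a_i)=\lambda_ib_i$, where $\lambda_i=0$ for $i>\ell$. Then
\[
e_i=\frac{a_i+\lambda_ib_i}{\sqrt{1+\lambda_i^2}}\quad(i\leq n),\qquad
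\nu_\alpha=\frac{b_\alpha-\lambda_\alpha a_\alpha}{\sqrt{1+\lambda_\alpha^2}}
\quad(\alpha\leq m)
\]
are orthonormal bases of the tangent and normal spaces. Let
$h_{\alpha ij}=\langle A(e_i,e_j),\nu_\alpha\rangle$, with $h_{\alpha ij}=0$
for $\alpha>m$. Set
\[
s_i=\frac{\lambda_i^2}{1+\lambda_i^2},\qquad S_i=1-2s_i,\qquad
c_i=\frac{2\lambda_i}{1+\lambda_i^2},
\]
so that $c_i^2=4s_i(1-s_i)=1-S_i^2$. The numbers $S_1\leq\dots\leq S_n$ are
the eigenvalues of the restriction $S$ of the parallel tensor
$g_1\oplus(-g_2)$ to $\Gamma_t$. As in \cite{tw}, the area decreasing
condition is the positivity of
\[
p=S_1+S_2=\frac{2(1-\lambda_1^2\lambda_2^2)}{(1+\lambda_1^2)(1+\lambda_2^2)}.
\]
We shall use
\begin{equation}\label{elem}
c_1^2-c_2^2=(S_2-S_1)\,p,\qquad 0\leq S_2-S_1\leq2s_1=\lambda_1c_1.
\end{equation}

For $i,k\leq\ell$ put $R_i=\Ric_1(a_i,a_i)$,
$\sigma_{ik}=K_1(a_i,a_k)+K_2(b_i,b_k)$ if $i\neq k$, $\sigma_{ii}=0$, and
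\[
W_i=R_i-\sum_{k\leq\ell}s_k\sigma_{ik}.
\]
The $W_i$ are bounded independently of $df$. If
$\{1,2\}\subset J\subset\{1,\dots,\ell\}$, then
\[
B^J_i=2R_i-\sum_{k\in J}\sigma_{ik},\qquad i=1,2,
\]
is the quantity $B^{|J|}_i$ for a reordering of the frames. Hence
(\ref{cond}) implies
\begin{equation}\label{cube}
R_1+R_2-\sigma_{12}-\sum_{k=3}^\ell\tau_k(\sigma_{1k}+\sigma_{2k})\geq0
\quad\text{for all }\tau_3,\dots,\tau_\ell\in[0,\tfrac12].
\end{equation}
Indeed, the left side is affine in $(\tau_k)$, and its values at the vertices
of the cube are the numbers $\frac12(B_1^J+B_2^J)$.

\section{Evolution equations for parallel tensors}
We recall the equations for the restrictions of the volume form of $\Sigma_1$
and of $g_1\oplus(-g_2)$. The first is derived in \cite[\S3]{w1} and the
second in \cite[(3.7)]{tw}; see also \cite{ttw,ltw}. The ambient curvature
enters both through $\sum_kR(e_k,e_i,e_k,\nu_i)=-\frac12c_iW_i$.

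\begin{pro}
Along the flow, $\nabla_k\phi=\sum_i\lambda_ih_{iik}$ and
\begin{gather}
\heat\phi=-Q-\sum_{i\leq\ell}s_iW_i,\label{phi}\\
Q=|A|^2+\sum_{i,k}\lambda_i^2h_{iik}^2
+2\sum_{i<j}\sum_k\lambda_i\lambda_jh_{ijk}h_{jik}.\notag
\end{gather}
In an evolving orthonormal frame,
$\nabla_kS_{ij}=-c_ih_{ijk}-c_jh_{jik}$ and, for $i\leq\ell$,
\begin{equation}\label{S}
\Big(\heat S\Big)_{ii}=2\sum_{\alpha,k}(S_i+S_\alpha)h_{\alpha ik}^2+c_i^2W_i.
\end{equation}
\end{pro}

We first study $Q$. The next lemma is essentially contained in \cite{djx} and
\cite{jxy}. We include a proof because our graphs are not minimal.

\begin{lem}\label{Q}
(i) If $\lambda_1\lambda_2\leq\kappa\leq\sqrt2$, then
$Q\geq(1-\kappa/\sqrt2)|A|^2+\frac1n|\nabla\phi|^2$.

(ii) For each $\beta<9$ there are $q,\delta>0$ such that
$Q+q|\nabla\phi|^2\geq\delta|A|^2$ whenever $v^2\leq\beta$.
\end{lem}

\begin{proof}
Since $h_{\alpha ij}=h_{\alpha ji}$, the form $Q$ splits into forms in
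disjoint sets of variables:
\[
Q=\sum_{\alpha>n}\sum_{i,j}h_{\alpha ij}^2+\sum_kQ_k+\sum_{i<j<k}Q_{ijk}.
\]
With $X=h_{ijk}$, $Y=h_{jki}$, $Z=h_{kij}$, these are
\begin{align*}
Q_k&=(1+\lambda_k^2)h_{kkk}^2+\sum_{i\neq k}\big[(2+\lambda_i^2)h_{iik}^2
+2\lambda_i\lambda_kh_{iik}h_{kii}+h_{kii}^2\big],\\
Q_{ijk}&=2(X^2+Y^2+Z^2+\lambda_i\lambda_jXY+\lambda_j\lambda_kYZ
+\lambda_k\lambda_iZX).
\end{align*}

(i) We have $2|h_{iik}h_{kii}|\leq(2h_{iik}^2+h_{kii}^2)/\sqrt2$. One of
$XY,YZ,ZX$ is nonnegative, say $ZX$, and
$|XY|+|YZ|\leq(X^2+Y^2+Z^2)/\sqrt2$. So the cross terms in $Q$ add up to at
least $-\kappa|A|^2/\sqrt2$. Finally,
$\sum\lambda_i^2h_{iik}^2\geq\frac1n|\nabla\phi|^2$.

(ii) By compactness it suffices to show $Q>0$ when $v^2<9$, $A\neq0$ and
$\nabla\phi=0$. Write $z_i=\lambda_i^2$.

Let $E_1,E_2,E_3$ be the elementary symmetric functions of $z_i,z_j,z_k$. The
matrix of $Q_{ijk}$ has determinant $2(4+E_3-E_2)$. Suppose $E_2\geq4+E_3$.
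Then $E_1^2\geq3E_2\geq12$, and Schur's inequality gives
$E_1^3+9E_3\geq4E_1E_2\geq16E_1+4E_1E_3$. Hence $E_1\geq4$ and
$v^2\geq1+E_1+E_2\geq9$. So the determinant is positive on the connected set
$\{v^2<9\}$, and $Q_{ijk}$ is positive definite there because it is at
$\lambda=0$.

Next fix $k$ and put $y_i=h_{iik}$, $d_k=1+z_k$, and $d_i=2-z_i(z_k-1)$ for
$i\neq k$. Then
\[
Q_k=\sum_id_iy_i^2+\sum_{i\neq k}(h_{kii}+\lambda_i\lambda_ky_i)^2,
\qquad\sum_i\lambda_iy_i=0.
\]
We must show $\sum d_iy_i^2>0$ for $y\neq0$, and may assume that some
$d_j\leq0$. Then $z_k>1$ and
\[
9>(1+z_j)(1+z_k)\geq\frac{(1+z_k)^2}{z_k-1}\geq8.
\]
Thus $2<z_k<5$. The remaining $z_i$ have sum less than $\frac18$, and their
$d_i$ exceed $\frac32$. So $\sum_{i\neq j}z_i/d_i<\frac56+\frac1{12}<1$, and
the constraint gives $z_jy_j^2\leq\sum_{i\neq j}d_iy_i^2$ by Cauchy--Schwarz.
Since $z_j<(8-z_k)/(1+z_k)$,
\[
-\frac{d_j}{z_j}=z_k-1-\frac2{z_j}<\frac{(z_k-2)(5-z_k)}{8-z_k}<1.
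\]
Therefore $\sum d_iy_i^2\geq(1+d_j/z_j)\sum_{i\neq j}d_iy_i^2>0$.
\end{proof}

Now we turn to $p$, which is in general only Lipschitz. At a given point,
extend $e_1,e_2$ by parallel transport along radial geodesics of $\Gamma_t$,
and in time as part of an evolving orthonormal frame. The smooth function
$\tilde p=S(e_1,e_1)+S(e_2,e_2)$ satisfies $\tilde p\geq p$, with equality at
the point. There
\begin{equation}\label{gradp}
\nabla_k\tilde p=-2(c_1h_{11k}+c_2h_{22k}).
\end{equation}
Since $S_i+S_\alpha\geq p$ for $\alpha\neq i$, equation (\ref{S}) gives
\begin{equation}\label{p}
\begin{split}
\heat\tilde p\geq{}&2p\sum_{i\leq2}\sum_{\alpha,k}h_{\alpha ik}^2
-2(S_2-S_1)\sum_k(h_{11k}^2-h_{22k}^2)\\
&+c_1^2W_1+c_2^2W_2.
\end{split}
\end{equation}

\begin{pro}\label{preserve}
If (\ref{cond}) holds, each of the conditions $p\geq0$ and $p>0$ is preserved
on $[0,T)$.
\end{pro}

\begin{proof}
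We work on a compact time interval, where $df$ and $A$ are bounded. At a
spatial minimum of $p$ we have $\nabla\tilde p=0$ and $\Delta\tilde p\geq0$.
If $c_1=0$, then $S_1=S_2$ and the second term on the right of (\ref{p})
vanishes. Otherwise (\ref{gradp}) and (\ref{elem}) show that this term equals
\begin{equation}\label{second}
2p\,\frac{(S_2-S_1)^2}{c_1^2}\sum_kh_{22k}^2,\qquad\text{where }\
\frac{S_2-S_1}{c_1}\leq\lambda_1.
\end{equation}
For the curvature terms, write
\begin{align*}
c_1^2W_1+c_2^2W_2&=c_2^2(W_1+W_2)+(S_2-S_1)\,p\,W_1,\\
W_1+W_2&=R_1+R_2-\Big(1-\frac p2\Big)\sigma_{12}
-\sum_{k=3}^\ell s_k(\sigma_{1k}+\sigma_{2k}).
\end{align*}
Here $0\leq s_k\leq s_2\leq\frac12-\frac p4$. So (\ref{cube}), with
$\tau_k=\min\{s_k,\frac12\}$, gives $W_1+W_2\geq-C|p|$. The Lipschitz function
$p_{\min}(t)=\min_{\Gamma_t}p$ therefore satisfies
$p_{\min}'\geq-C|p_{\min}|$ almost everywhere, which proves both claims.
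\end{proof}

\section{Gradient and curvature estimates}
No curvature assumption is made in this section. Until Proposition
\ref{regular}, $C$ denotes constants depending only on the Riemannian
manifolds $\Sigma_1$, $\Sigma_2$ and on $V$.

We begin with a variant of Huisken's monotonicity formula \cite{hu}. Let
$P:M\to N$ be either the identity of $M$ or the projection to $N=\Sigma_1$,
and embed $N$ isometrically in a Euclidean space. For $y_0\in N$, an integer
$k\geq1$, and $\tau=t_0-t>0$, define a function on $M$ by
\[
\psi=(4\pi\tau)^{-k/2}\exp\Big(-\frac{|P-y_0|^2}{4\tau}\Big).
\]

\begin{lem}\label{mono}
Let $\eta=\sum_i|dP(e_i)|^2$. For every smooth function $u\geq0$ on the flow,
\[
\frac d{dt}\int u\psi\,d\mu_t\leq
\int\Big[\heat u+\Big(\frac{k-\eta}{2\tau}+C\Big)u\Big]\psi\,d\mu_t.
\]
\end{lem}

\begin{proof}
Let $D$ be the connection of $M$, and let $\tr$ be the trace over
$T\Gamma_t$. After integration by parts, the left side equals
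\[
\int\Big[\psi\heat u+u\big(\partial_t\psi+\tr D^2\psi
+2\langle D\psi,H\rangle-|H|^2\psi\big)\Big]d\mu_t.
\]
We have $2\langle D\psi,H\rangle-|H|^2\psi\leq|(D\psi)^\perp|^2/\psi$, where
$\perp$ is the component normal to $\Gamma_t$. Put $Z=P-y_0$ and
$w=\frac12|Z|^2$, and let $Z'$ be the component of $Z$ normal to $N$. Since
$P$ is a totally geodesic Riemannian submersion,
\[
|Dw|^2=|Z|^2-|Z'|^2,\qquad\tr D^2w=\eta+\langle E,Z'\rangle.
\]
Here $E=\sum_i\mathrm{II}_N(dP(e_i),dP(e_i))$ is bounded. Hence
\begin{align*}
\frac1\psi\Big(\partial_t\psi+\tr D^2\psi+\frac{|(D\psi)^\perp|^2}{\psi}\Big)
&=\frac k{2\tau}-\frac{|Z|^2}{4\tau^2}-\frac{\tr D^2w}{2\tau}
+\frac{|Dw|^2}{4\tau^2}\\
&=\frac{k-\eta}{2\tau}-\frac{\langle E,Z'\rangle}{2\tau}
-\frac{|Z'|^2}{4\tau^2}\leq\frac{k-\eta}{2\tau}+\frac{|E|^2}4.
\qedhere
\end{align*}
\end{proof}

A map with bounded $\lambda_1\lambda_2$ can be steep in only one direction at
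each point. This is what allows the choice $k=n-1$ in the next lemma.

\begin{lem}\label{tube}
Suppose $\lambda_1\lambda_2\leq\sqrt2$ on $[0,T)$. For $1\leq t<T$ and every
geodesic ball $B_\rho\subset\Sigma_1$ of radius $\rho\leq1$,
\[
\int_{B_\rho}v(\cdot,t)\,dx\leq C\rho^{n-1}.
\]
\end{lem}

\begin{proof}
Let $t_1\geq1$ be the given time and $y_0$ the center of the ball. Apply
Lemma \ref{mono} with $u=1$, $N=\Sigma_1$, $k=n-1$ and $t_0=t_1+\rho^2$. Then
$\eta=n-\sum s_i$, so
\[
k-\eta=\sum_is_i-1\leq\sum_{i\geq2}s_i\leq n\lambda_2.
\]
Since $\lambda_2^2\leq\sqrt2$, we have $v\leq C(1+\lambda_1)$ and
$\lambda_2v\leq C$. Thus $I(t)=\int\psi\,d\mu_t$ satisfies
\[
I'\leq CI+\frac C\tau\int_{\Sigma_1}\psi\,dx\leq CI+C\tau^{-1/2}.
\]
The last term is integrable in time, and $I(t_1-1)\leq V$. Hence
$I(t_1)\leq C$. At time $t_1$ we have $\psi\geq C^{-1}\rho^{1-n}$ over
$B_\rho$, and the lemma follows.
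\end{proof}

This growth rate is the one required for the trace inequality of Meyers and
Ziemer \cite{mz}. We reproduce the covering argument, which goes back to
Gustin \cite{gu}, in the case we need.

\begin{lem}\label{poincare}
Under the same assumption, for $1\leq t<T$,
\[
\int\phi\,d\mu_t\leq C+C\int|\nabla\phi|\,d\mu_t.
\]
\end{lem}

\begin{proof}
Regard $\phi$ as a function on $\Sigma_1$, and let $|\cdot|$ denote
$dx$-measure. Fix $\rho_0\leq\frac15$ so small that balls of radius at most
$\rho_0$ are $2$-bi-Lipschitz to Euclidean balls. Since
$|\{\phi>L\}|\leq e^{-L}V$, we can choose $L\leq C$ so that this measure is
less than half the volume of any ball of radius $\rho_0$.

Let $\xi>L$ be a regular value of $\phi$ and let $U=\{\phi>\xi\}$. By
continuity, each point of $U$ is the center of a ball $B$ of radius
$\rho\leq\rho_0$ with $|U\cap B|=\frac12|B|$. The relative isoperimetric
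inequality gives $\rho^{n-1}\leq C\mathcal H^{n-1}(\partial U\cap B)$. By
Vitali's lemma there are disjoint balls of this kind, with radii $\rho_j$,
whose fivefold enlargements cover $U$. By Lemma \ref{tube},
\[
\int_Uv\,dx\leq C\sum_j\rho_j^{n-1}\leq C\mathcal H^{n-1}(\{\phi=\xi\}).
\]
Integrating in $\xi$ and using the coarea formula on $\Sigma_1$, we obtain
\[
\int(\phi-L)_+\,v\,dx\leq C\int|d\phi|_{g_1}\,dx.
\]
Finally, $|d\phi|_{g_1}\leq\sqrt{1+\lambda_1^2}\,|\nabla\phi|\leq v|\nabla\phi|$.
\end{proof}

\begin{pro}\label{gradient}
Suppose $\lambda_1\lambda_2\leq\sqrt2$ on $[0,T)$. Then $v$ is bounded on
$[0,T)$, and $v\leq C$ for $3\leq t<T$.
\end{pro}

\begin{proof}
By (\ref{phi}) and Lemma \ref{Q}(i),
\begin{equation}\label{sub}
\heat\phi\leq-\frac1n|\nabla\phi|^2+C_0,
\end{equation}
where $C_0$ depends only on the dimensions and curvatures. The maximum
principle bounds $\phi$ for $t\leq3$.

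Let $\Phi(t)=\int\phi\,d\mu_t$. For $t\geq1$, Lemma \ref{poincare} gives
$\Phi^2\leq C+C\int|\nabla\phi|^2d\mu_t$. Since $\phi\geq0$, (\ref{sub})
yields
\[
\Phi'\leq C-\frac1n\int|\nabla\phi|^2d\mu_t\leq C-\frac{\Phi^2}{C}.
\]
Hence $\Phi\leq C$ for $t\geq2$, whatever the value of $\Phi(1)$.

Now let $3\leq t_0<T$ and $y_0\in\Gamma_{t_0}$. Apply Lemma \ref{mono} on
$[t_0-1,t_0)$ with $N=M$ and $k=\eta=n$, to the nonnegative subsolution
$u=\phi+C_0(t_0-t)$. As $t\to t_0$, the integral $\int u\psi\,d\mu_t$ tends to
$\phi(y_0,t_0)$. Therefore
\[
\phi(y_0,t_0)\leq C\big(\Phi(t_0-1)+C_0V\big)\leq C.\qedhere
\]
\end{proof}

The curvature estimate uses the weighted monotonicity argument of \cite{w1}.
We apply it to a smooth blow-up limit, so that the bound is independent of
time.

\begin{pro}\label{regular}
Suppose that on $[0,T)$ the function $v$ is bounded and
$Q+q|\nabla\phi|^2\geq\delta|A|^2$ for some constants $q,\delta>0$. Then
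$T=\infty$ and the conclusions of Theorem B(i) hold. If one subsequential
limit is a constant map, then $f_t$ converges smoothly to it.
\end{pro}

\begin{proof}
Wherever $df$ and $\nabla df$ are bounded, the coefficients of
(\ref{system}) are H\"older continuous in space and time. Schauder estimates
then bound all higher derivatives. So the first task is to bound $|A|$.

Suppose $|A|$ is unbounded. Choose points $(x_j,t_j)$ at which
$|A|=L_j\to\infty$ and such that $|A|\leq L_j$ for $t\leq t_j$. Dilate
parabolically by $L_j$ about these points, in normal coordinates on both
factors. A subsequence converges smoothly to a flow of entire graphs
$\Gamma^\infty_t\subset\R^n\times\R^m$, $-\infty<t\leq0$. It has bounded
gradient, $|A|\leq1$, and $|A|=1$ at the origin at time $0$. By (\ref{phi}),
it satisfies
\[
\heat v^q=-qv^q\big(Q+q|\nabla\phi|^2\big)\leq-q\delta|A|^2.
\]
Let $F$ be the position vector and
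$G=(4\pi|t|)^{-n/2}e^{-|F|^2/4|t|}$. The monotonicity formula for entire
graphs \cite{hu,eh} is
\[
\frac d{dt}\int uG\,d\mu_t=\int G\heat u\,d\mu_t
-\int uG\Big|H+\frac{F^\perp}{2|t|}\Big|^2d\mu_t.
\]
With $u=1$, it shows that $\Theta(t)=\int G\,d\mu_t$ is non-increasing. Also
$1\leq\Theta\leq\sup v$. With $u=v^q$, it gives
$\int_{-\infty}^0\int|A|^2G\,d\mu_t\,dt<\infty$. So there are times
$t_i\to-\infty$ with $|t_i|\int|A|^2G\,d\mu_{t_i}\to0$.

The submanifolds $|t_i|^{-1/2}\Gamma^\infty_{t_i}$ are graphs of uniformly
Lipschitz maps whose second derivatives tend to zero in $L^2_{loc}$. Their
values at $0$ are bounded, because $\Theta\geq1$. A subsequence therefore
converges to an affine map, locally uniformly and in $W^{1,2}_{loc}$. The
Gaussian area of an affine plane is at most $1$, so
$\lim\Theta(t_i)\leq1$. Thus $\Theta\equiv1$, and
$\Gamma^\infty_t=\sqrt{|t|}\,\Gamma^\infty_{-1}$ for $t<0$. Since $|A|$ stays
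bounded as $t\to0$, this forces $A\equiv0$, a contradiction.

Hence $f_t$ is bounded in every $C^k$, and $T=\infty$. These bounds and
$\int_0^\infty\int|H|^2d\mu_t\,dt\leq V$ imply $\max|H|\to0$. So every
sequence of times tending to infinity has a subsequence $t_j$ along which
$f_t$ converges smoothly to a minimal map $f_\infty$.

Suppose the metrics are analytic, and let $\mathcal E(t)\geq0$ be the volume of
$\Gamma_t$ minus that of the graph of $f_\infty$. By Simon's inequality
\cite[Theorem 3]{si}, there is $\vartheta\in(0,\frac12)$ such that
$\mathcal E^{1-\vartheta}\leq C\|H\|_{L^2}$ while $f_t$ lies in a certain
$C^{2,\alpha}$ neighborhood of $f_\infty$. There
$\|\partial_tf\|_{L^2}\leq-C\frac d{dt}\mathcal E^\vartheta$. Starting from a
large $t_j$, the map thus moves an arbitrarily small $L^2$ distance while it
stays in the neighborhood. By interpolation with the $C^k$ bounds it never
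leaves, and $f_t\to f_\infty$ smoothly.

Finally, suppose $f_\infty$ is constant, with value $y$. On a small ball about
$y$ the function $d(y,\cdot)^2$ is convex, so it pulls back to a subsolution of
the heat equation on $\Gamma_t$. Once the image of $f_t$ lies in such a ball,
it stays there. Hence $f_t\to y$ uniformly, and smoothly by interpolation.
\end{proof}

Theorem C follows from Lemma \ref{Q}(i) and Propositions \ref{gradient} and
\ref{regular}.

\section{Long time existence and convergence}

\begin{thmA}
Under (\ref{cond}), area non-increasing maps and area decreasing maps remain
so, and their flows exist for all time. If (\ref{cond}) fails, the flow of
some area decreasing map ceases to be area non-increasing.
\end{thmA}

\begin{proof}
The first assertion follows from Proposition \ref{preserve} and Theorem C.

For the converse, suppose $B_1^r+B_2^r<0$ for some frames at
$x_0\in\Sigma_1$ and $y_0\in\Sigma_2$. Complete $b_1,\dots,b_r$ to an
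orthonormal basis. Take
\[
\lambda_1=\lambda_2=1,\qquad\lambda_3=\dots=\lambda_r=\lambda<1,\qquad
\lambda_k=0\quad(k>r).
\]
As $\lambda\to1$, the corresponding value of $W_1+W_2$ tends to
$\frac12(B_1^r+B_2^r)$. So we can fix $\lambda$ and $\epsilon>0$ with
$W_1+W_2+2n\epsilon<0$.

In the normal coordinates given by the two frames, define near $x_0$
\[
\hat f(x)=\sum_{i\leq r}\lambda_ix^ib_i+\omega(x)\,b_1,
\]
where $\omega$ is a homogeneous cubic polynomial. Then $\nabla d\hat f=0$ at
$x_0$. The function $p$ is smooth near $x_0$, because $S_2<S_3$ there if
$n\geq3$. The derivative of $(1-\lambda^2)/(1+\lambda^2)$ at $\lambda=1$ is
$-1$. So first order perturbation of the singular values gives
\[
p(x)=p_2(x)-\partial_1\omega(x)+O(|x|^3),
\]
where $p_2$ is a quadratic form independent of $\omega$. Choose $\omega$ with
$\partial_1\omega=p_2-\epsilon|x|^2$. Then $p=\epsilon|x|^2+O(|x|^3)$, and
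$\hat f$ is area non-increasing on a small ball $B_{5\rho_1}(x_0)$.

Next we extend $\hat f$ to $\Sigma_1$. In polar coordinates
$g_1=d\rho^2+g_\rho$. If $\rho_1$ is small, $g_\rho$ is strictly increasing in
$\rho$ on this ball. Choose a smooth function $\chi$ with
$0\leq\chi(\rho)\leq\rho$ and $|\chi'|\leq1$, equal to $\rho$ for
$\rho\leq\rho_1$ and to $0$ for $\rho\geq4\rho_1$. For $0<\theta\leq1$, define
$\Psi_\theta:\Sigma_1\to B_{5\rho_1}(x_0)$ by replacing $\rho$ with
$\theta\chi(\rho)$, and by $\Psi_\theta=x_0$ outside the ball. Then
\[
\Psi_\theta^*g_1=\theta^2\chi'^2d\rho^2+g_{\theta\chi}\leq g_1,
\]
with strict inequality if $\theta<1$. So $f^\theta=\hat f\circ\Psi_\theta$ is
area decreasing for $\theta<1$, and $f^1=\hat f$ near $x_0$.

Consider the flow of $f^1$ at $(x_0,0)$. There $A=0$, so $\nabla S=0$. The
difference $\tilde p-p$ is quadratic in the entries $S_{ik}$ with
$i\leq2<k$. So $p$ and $\tilde p$ have the same time derivative and the same
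Laplacian at this point. Since $c_1=c_2=1$, equation (\ref{S}) gives
\[
\frac{dp}{dt}=\Delta p+W_1+W_2\leq2n\epsilon+W_1+W_2<0.
\]
Thus $p_{\min}(t_1)<0$ for some small $t_1>0$. As $\theta\to1$, the maps
$f^\theta$ converge smoothly to $f^1$. By continuous dependence on the initial
map, $p_{\min}(t_1)<0$ also for the flow of $f^\theta$ when $\theta<1$ is
close to $1$.
\end{proof}

\begin{thmB}
Under (\ref{cond}), the flow of an area non-increasing map subconverges to a
minimal map, and converges if the metrics are analytic. Under the additional
assumptions in (ii), it converges to a constant map.
\end{thmB}

\begin{proof}
Part (i) follows from Proposition \ref{preserve} and Theorem C. For (ii), we
first claim that wherever $p>0$,
\begin{equation}\label{positive}
c_1^2W_1+c_2^2W_2\geq p^2s_1R_1\geq0.
\end{equation}
With the frames and $s_1,s_2$ fixed, the left side is affine in
$(s_3,\dots,s_\ell)\in[0,s_2]^{\ell-2}$. So it suffices to check the vertices.
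At a vertex there is a set $J\supset\{1,2\}$ with $s_k=s_2$ for
$k\in J\setminus\{1\}$ and $s_k=0$ for $k\notin J$. Recall that
$p/2=1-s_1-s_2$, and that $\sigma_{12}\leq R_1+R_2$ by (\ref{cube}).

If $|J|=2$, then $W_1=R_1-s_2\sigma_{12}$ and $W_2=R_2-s_1\sigma_{12}$. Hence
\[
c_1^2W_1+c_2^2W_2\geq2p\,\big[s_1(1-s_2)R_1+s_2(1-s_1)R_2\big].
\]
If $|J|\geq3$, then $B_1^J,B_2^J\geq0$ and
\[
W_1=(1-2s_2)R_1+s_2B_1^J,\qquad
W_2=(1-2s_2)R_2+s_2B_2^J-(s_1-s_2)\sigma_{12}.
\]
Hence
\[
c_1^2W_1+c_2^2W_2\geq2p\,\big[(s_1-2s_1s_2+s_2^2)R_1+s_2(1-s_2)R_2\big].
\]
In both cases the bracket is at least $s_1(1-2s_2)R_1\geq\frac p2s_1R_1$. This
proves (\ref{positive}).

By (\ref{p}), (\ref{second}) and (\ref{positive}), $p_{\min}$ is
non-decreasing. So a subsequential limit $f_\infty$ has $p>0$. Its graph is a
stationary flow, and on it $c_2\leq c_1$ by (\ref{elem}). Then (\ref{gradp})
gives $c_1(|h_{11k}|-|h_{22k}|)\leq\frac12|\nabla\tilde p|$, and so
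\[
(S_2-S_1)(h_{11k}^2-h_{22k}^2)\leq\lambda_1|A|\,|\nabla\tilde p|.
\]
Thus at each point the upper barrier $\tilde p$ satisfies
\[
\Delta\tilde p\leq C|\nabla\tilde p|-p^2s_1R_1.
\]
By the strong maximum principle in the barrier sense \cite{ca}, $p$ is
constant. Then each barrier has a minimum at its base point, so $s_1R_1=0$
everywhere. At a point where $\Ric_1$ is positive definite we get $s_1=0$,
that is, $p=2$. Hence $p\equiv2$ and $f_\infty$ is constant. The last
statement of Proposition \ref{regular} completes the proof.
\end{proof}

\begin{thmD}
Suppose the curvatures are constant, $k_1\geq\max\{0,k_2\}$, and initially
$v^2<\min\{2^n,9\}$. Then the flow exists for all time and converges to a
totally geodesic graph, which is the graph of a constant map if $k_1>0$.
\end{thmD}

\begin{proof}
Fix $\beta$ with $\max_{\Gamma_0}v^2<\beta<\min\{2^n,9\}$, and put
$s=\sum s_i$. Since $v^{-2}=\prod(1-s_i)\leq(1-s/n)^n$, the bound
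$v^2\leq\beta$ implies $s<n/2$. We also have $k_1+k_2\leq2k_1$ and
$\sum_{i\neq j}s_is_j\leq\frac{n-1}ns^2$. Therefore
\[
\sum_is_iW_i=(n-1)k_1s-(k_1+k_2)\sum_{i\neq j}s_is_j
\geq(n-1)k_1s\Big(1-\frac{2s}n\Big).
\]
Take $q,\delta$ from Lemma \ref{Q}(ii). As long as $v^2\leq\beta$,
\begin{equation}\label{vq}
\heat v^q\leq-qv^q\Big[\delta|A|^2+(n-1)k_1s\Big(1-\frac{2s}n\Big)\Big]\leq0.
\end{equation}
By the maximum principle $\max v$ does not increase, so $v^2<\beta$ on
$[0,T)$. The metrics are analytic, and Proposition \ref{regular} shows that
$f_t$ converges smoothly to a minimal map. Integrating (\ref{vq}) over the
limit graph gives $A=0$ and $k_1s=0$.
\end{proof}

\end{document}
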